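# Subgraph counts in subcritical graph classes from a single equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Ramos and Rué proved that the number of copies of a fixed connected graph in a random graph from a subcritical class has mean $\mu n+O(1)$ and variance $\sigma^2n+O(1)$, and is asymptotically normal when $\sigma^2>0$. Their proof analyses an infinite system of functional equations. We give a short, self-contained proof that uses one scalar equation and one saddle-point integral. It shows that every cumulant is linear in $n$ up to a bounded error.

## 1. Statement and background

Graphs are simple and labelled, classes are closed under relabelling, and generating functions are exponential in the number of vertices. A *block* is a graph that is a single edge or is 2-connected. The *blocks of a graph* are its maximal subgraphs of this kind. A class $\mathcal G$ is *block-stable* if it contains the single edge, and a graph belongs to $\mathcal G$ exactly when all its blocks do.

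Let $\mathcal C$ be the class of connected graphs in $\mathcal G$. Let $\mathcal C_n$ consist of those on $\{1,\dots,n\}$, and put $c_n=|\mathcal C_n|$. Let $B(t)$ be the generating function of the blocks in $\mathcal G$, with radius of convergence $R$. Let $y(x)=\sum_n nc_nx^n/n!$ count rooted graphs in $\mathcal C$, with radius of convergence $\rho$. The classical block decomposition gives

$$y=x\,e^{B'(y)}. \tag{1}$$

The class is *subcritical* if $y(\rho)<R$. These are the definitions of [4]. Examples include forests, outerplanar graphs and series-parallel graphs.

Fix a connected graph $H$ with $h$ vertices. A *copy* of $H$ is a subgraph isomorphic to $H$, not necessarily induced. Let $X(G)$ be the number of copies in $G$, and let $X_n=X(G)$ for a uniformly random $G\in\mathcal C_n$. The cumulants of $X_n$ are

$$\kappa_r(X_n)=\frac{d^r}{ds^r}\log \mathbb E\,e^{sX_n}\Big|_{s=0}.$$

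The first two are the mean and the variance.

**Theorem.** *Let $\mathcal G$ be subcritical and let $H$ be connected. For each $r\ge1$ there is a constant $\gamma_r=\gamma_r(\mathcal G,H)$ such that*

$$\kappa_r(X_n)=\gamma_rn+O(1). \tag{2}$$

*In particular, with $\mu=\gamma_1$ and $\sigma^2=\gamma_2$,*

$$\mathbb EX_n=\mu n+O(1),\qquad \operatorname{Var}X_n=\sigma^2n+O(1).$$

*If $\sigma^2>0$, then $(X_n-\mathbb EX_n)/\sqrt{\operatorname{Var}X_n}$ converges in distribution to $N(0,1)$.*

### Previous results

The assertions after (2) are the main theorem of Drmota, Ramos and Rué [4, Theorem 1.1]. If $H$ is 2-connected, each copy lies in one block, and a weighted version of (1) suffices. The difficulty is that a general copy can span several blocks.

To handle this, [4] iterates the block decomposition and classifies rooted graphs by their numbers of partial copies of $H$ at the root. This gives infinitely many equations in infinitely many unknowns. The system is studied in a weighted $\ell^1$ space, using bounds on three derivatives and an adaptation of a theorem of Drmota, Gittenberger and Morgenbesser [3].

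Drmota and Wang [5] recently sharpened the result to local limit theorems, and extended it to joint distributions and unlabelled classes. Those extensions are not treated here.

For trees, Chyzak, Drmota, Klausner and Kok [2] proved a central limit theorem for patterns. Rakotoniaina and Ralaivaosaona [10] proved one for general subtree counts in conditioned Galton–Watson trees. Their argument is probabilistic and needs only a moment assumption, but its errors are $o(\sqrt n)$ in the mean and $o(n)$ in the variance.

### What is new

The main contribution is the proof, which is complete in Section 2 and gives the stronger statement (2). It rests on two observations.

1. Mark an arbitrary set of copies, and fuse the blocks that a marked copy ties together. Then (1) remains valid, with the fused pieces in place of blocks.
2. The series counting the fused pieces may diverge. However, the $r$th cumulant involves only pieces with at most $r$ marks, and these have a convergent series on the whole disc $|t|<R$.

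No partial copies, systems of equations or function spaces are needed. Section 3 adds a formula for $\sigma^2$, the extension to disconnected random graphs, and the exact condition for $\sigma^2>0$. My account of [5] is based on its abstract, so I claim no priority over it for these complements.

### Credits and tools

Marking some occurrences and grouping them into clusters is the idea of the Goulden–Jackson cluster method for words [7]. For planar maps, Hainzl [8], building on work with Drmota and Wormald, uses marked occurrences that overlap at most in pairs, together with moments of order $\sqrt n$. Lemma 3 below is a standard large-powers estimate [6, Chapter VIII], proved here in full. Reading cumulants from such an estimate is familiar from Hwang's quasi-powers theorem [9].

Besides elementary complex analysis and the block decomposition of a graph, we use three textbook facts.

- **Lagrange inversion** [6, Appendix A]. For formal power series over $\mathbb Q[w]$, if $Y=x\Phi(Y)$ and $\Phi(0)=1$, then $n[x^n]F(Y)=[t^{n-1}]F'(t)\Phi(t)^n$.
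- **Pringsheim's theorem** [6, Chapter IV]. A power series with nonnegative coefficients and radius of convergence $\rho\in(0,\infty)$ is singular at $\rho$.
- **The method of moments** [1, Section 30]. Convergence of all moments to those of $N(0,1)$ implies convergence in distribution to $N(0,1)$.

## 2. The proof

If $H$ is a single vertex, then $X_n=n$ and there is nothing to prove. Assume that $H$ has an edge.

### 2.1. One equation

A *marked graph* is a pair $(G,S)$, where $G\in\mathcal C$ and $S$ is any set of copies of $H$ in $G$, called *marks*. Its weight is $w^{|S|}$. Rooted marked graphs therefore have generating function

$$Y(x,w)=\sum_{n\ge1}\frac{nx^n}{n!}\sum_{G\in\mathcal C_n}(1+w)^{X(G)}.$$

Let $G^S$ be obtained from $G$ by turning the vertex set of each mark into a clique. This auxiliary graph need not lie in $\mathcal G$. Call $(G,S)$ a *cluster* if $G^S$ is a block.

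Let $B_k(t)$ be the generating function of clusters with exactly $k$ marks, so that $B_0=B$. Put

$$A(t,w)=\sum_{k\ge0}B_k'(t)\,w^k.$$

This is a formal series in $t$ whose coefficients are polynomials in $w$, and $A(0,w)=0$.

**Lemma 1.** $\;Y=x\,e^{A(Y,w)}$.

*Proof.* Cut a marked graph $(G,S)$ into pieces, one for each block of $G^S$. If the block has vertex set $V$, its piece is $(G[V],S_V)$, where $S_V$ is the set of marks with all their vertices in $V$.

Every edge of $G$ and every mark spans a clique of $G^S$ with at least two vertices, so it lies in exactly one piece. Hence $G[V]^{S_V}$ is the block $G^S[V]$. The graph $G[V]$ is connected, because the ends of each added edge are joined by a path inside a mark of $S_V$.

The pieces are glued in a tree-like way, meaning that the incidence graph between pieces and vertices is a tree. So the blocks of $G$ are exactly the blocks of the graphs $G[V]$. By block-stability $G[V]\in\mathcal C$, and each piece is a cluster.

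Conversely, glue any clusters in a tree-like way. By block-stability the result is a marked graph $(G,S)$. The blocks of $G^S$ are the auxiliary graphs of these clusters, so cutting recovers the clusters.

Thus marked graphs are built from clusters exactly as connected graphs are built from blocks, and weights multiply. A rooted marked graph consists of its root and the set of pieces containing the root, with a rooted marked graph attached at every other vertex of these pieces. This is the stated equation. ∎

Lagrange inversion now gives an identity between polynomials in $w$:

$$\frac{n^2c_n}{n!}\;\mathbb E(1+w)^{X_n}=[t^{n-1}]\,e^{nA(t,w)}. \tag{3}$$

### 2.2. Clusters with a fixed number of marks

**Lemma 2.** *Every $B_k(t)$ converges for $|t|<R$.*

*Proof.* Let $(G,S)$ be a cluster with $k\ge1$ marks. We claim that every block of $G$ contains an edge of a mark. Suppose that a block $J$ does not. Deleting the edges of $J$ splits $G$ into components, each containing exactly one vertex of $J$. Every mark is connected, so it lies in one component. Choose a component containing a mark. Its vertex in $J$ is a cut vertex of $G^S$, a contradiction.

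Hence $G$ has at most $k\,|E(H)|$ blocks. Let $D_m(t)$ count the graphs in $\mathcal C$ with exactly $m$ blocks. Then $D_1=B$. A graph with $m+1$ blocks arises by attaching a block at a vertex of a graph with $m$ blocks, so coefficientwise

$$D_{m+1}(t)\le t\,D_m'(t)\,B'(t).$$

By induction every $D_m$ converges for $|t|<R$. Finally, a graph on $n$ vertices has at most $n^{hk}$ sets of $k$ marks. A polynomial factor in the coefficients does not change the radius of convergence. ∎

### 2.3. One integral

Put $\tau=y(\rho)$. By (1), $y$ is the inverse at $0$ of the analytic function $\phi(t)=te^{-B'(t)}$, so $0<\rho\le\tau<R$. If $\phi'(\tau)\ne0$, the local inverse of $\phi$ at $\tau$ would continue $y$ analytically to a neighbourhood of $\rho$. This contradicts Pringsheim's theorem. Therefore $\phi'(\tau)=0$, that is,

$$\tau B''(\tau)=1. \tag{4}$$

The Theorem needs only the case $b=1$ of the next lemma.

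**Lemma 3.** *Let $a(t,w)$ and $b(t,w)$ be analytic for $|t|<R$ and $w\in\mathbb C$, with $a(t,0)=B'(t)$ and $b(\tau,0)\neq0$. On some disc $|w|<\delta$ we have, for all $n\ge1$,*

$$[t^{n-1}]\,b(t,w)\,e^{na(t,w)}=n^{-1/2}e^{nf(w)}g_n(w).$$

*Here $f$ is analytic and determined by $a$, the functions $g_n$ are analytic and uniformly bounded, and $g_n(0)$ tends to a nonzero limit.*

*Proof.* Write $B'(t)=\sum_{j\ge1}\beta_jt^j$. Then $\beta_j\ge0$, and $\beta_1=1$ because the single edge lies in $\mathcal G$. So $tB''(t)$ has positive derivative at $\tau$. By (4) and the implicit function theorem, there is an analytic function $z=z(w)$ near $0$ with

$$z(0)=\tau,\qquad z\,a_t(z,w)=1. \tag{5}$$

Set $f(w)=a(z,w)-\log z$, and write

$$a(ze^{i\theta},w)-a(z,w)-i\theta=-\theta^2q(\theta,w).$$

By (5), the left side and its first $\theta$-derivative vanish at $\theta=0$. Taylor's formula therefore shows that $q$ is jointly continuous for $|\theta|\le\pi$ and small $w$. Cauchy's coefficient formula on the circle $t=ze^{i\theta}$ gives the stated identity, with the analytic function

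$$g_n(w)=\frac{\sqrt n}{2\pi}\int_{-\pi}^{\pi}ze^{i\theta}\,b(ze^{i\theta},w)\,e^{-n\theta^2q(\theta,w)}\,d\theta .$$

For $0<|\theta|\le\pi$,

$$\operatorname{Re}q(\theta,0)=\sum_{j\ge1}\beta_j\tau^j\,\frac{1-\cos j\theta}{\theta^2}\ \ge\ \tau\,\frac{1-\cos\theta}{\theta^2}\ \ge\ \frac{2\tau}{\pi^2}.$$

By uniform continuity, there is a $\delta>0$ such that $\operatorname{Re}q(\theta,w)\ge\tau/\pi^2$ for $|\theta|\le\pi$ and $|w|\le\delta$. The integrand is then $O(e^{-n\tau\theta^2/\pi^2})$ uniformly, so the $g_n$ are uniformly bounded. Substituting $\theta=u/\sqrt n$ and using dominated convergence,

$$g_n(0)\longrightarrow\frac{\tau\,b(\tau,0)}{2\pi}\int_{-\infty}^{\infty}e^{-q(0,0)u^2}\,du .$$

The limit is nonzero, since $q(0,0)=\frac12\sum_j j^2\beta_j\tau^j>0$. ∎

### 2.4. Proof of the Theorem

Fix $r\geq1$ and truncate $A$ to

$$a(t,w)=\sum_{k=0}^{r}B_k'(t)\,w^k .$$

By Lemma 2, we may apply Lemma 3 to this $a$, with $b=1$. Replacing $A$ by $a$ in (3) does not change the coefficients of $w^0,\dots,w^r$. Divide (3) by its value at $w=0$, which is positive. It follows that, for every $n$, the two functions

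$$\mathbb E(1+w)^{X_n}\qquad\text{and}\qquad e^{n(f(w)-f(0))}\,\frac{g_n(w)}{g_n(0)}$$

have the same Taylor coefficients at $w=0$ through order $r$. Substitute $w=e^s-1$, take logarithms, and differentiate $r$ times. We obtain the exact formula

$$\kappa_r(X_n)=n\,\frac{d^r}{ds^r}f(e^s-1)\Big|_{s=0}+\frac{d^r}{ds^r}\log\frac{g_n(e^s-1)}{g_n(0)}\Big|_{s=0}. \tag{6}$$

The last term is a fixed polynomial in the ratios $g_n^{(j)}(0)/g_n(0)$, $1\le j\le r$. The numerators are bounded by Cauchy's estimates, and the denominator tends to a nonzero limit. So this term is $O(1)$, which proves (2).

Suppose that $\sigma^2>0$. The variable $(X_n-\mathbb EX_n)/\sqrt{\operatorname{Var}X_n}$ has mean $0$ and variance $1$. For $r\ge3$, its $r$th cumulant is $O(n^{1-r/2})$ by (2), and so tends to $0$. Moments are polynomials in cumulants, so all its moments tend to those of $N(0,1)$. The method of moments completes the proof. ∎

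## 3. Complements

Nothing in this section is needed for the Theorem.

### 3.1. The constants

The concluding section of [4] raises the problem of finding a general procedure for the variance constant. The following formula reduces it to counting clusters with one or two marks.

**Proposition 4.**

$$\mu=B_1'(\tau),\qquad \sigma^2=B_1'(\tau)+2B_2'(\tau)-\frac{\tau^2B_1''(\tau)^2}{1+\tau^2B'''(\tau)} .$$

*Proof.* Truncate at $r=2$. The argument for (6) gives $\mu=f'(0)$ and $\sigma^2=f'(0)+f''(0)$. By (5), $f'(w)=a_w(z,w)$. Hence

$$f'(0)=B_1'(\tau),\qquad f''(0)=2B_2'(\tau)+B_1''(\tau)\,z'(0).$$

Differentiating (5) and using (4) gives $z'(0)=-\tau^2B_1''(\tau)/(1+\tau^2B'''(\tau))$. ∎

**Example.** Let $\mathcal C$ be the class of trees and $H$ the path on three vertices. Then $B=t^2/2$, $\tau=1$ and $B_1=t^3/2$. A cluster with two marks consists of two copies sharing an edge. Each of the $12$ labelled paths on four vertices gives one such cluster, and each of the $4$ stars gives three. So $B_2=24t^4/4!=t^4$, and

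$$\mu=\tfrac32,\qquad \sigma^2=\tfrac32+8-9=\tfrac12 .$$

As a check, $X_n$ equals $n-2$ plus the number of pairs of positions carrying equal letters in the Prüfer code. These coincidences are pairwise independent, so $\operatorname{Var}X_n=\binom{n-2}2\frac1n(1-\frac1n)=\frac n2+O(1)$.

This example also shows why we truncate. In a star with $m\ge2$ leaves, mark the $m-1$ copies through a fixed leaf and any subset of the others. These clusters have total weight $w^{m-1}(1+w)^{\binom{m-1}2}$. Hence $A(t,w)$ diverges for all $t,w>0$.

### 3.2. Random graphs that need not be connected

**Proposition 5.** *The Theorem holds, with the same constants $\gamma_r$, for a uniformly random graph of $\mathcal G$ on $\{1,\dots,n\}$.*

*Proof.* Again assume that $H$ has an edge. Let $C(x,w)$ count unrooted marked graphs, so that $xC_x=Y$. Since $H$ is connected, $e^{C}$ counts all graphs $G\in\mathcal G$ with weight $(1+w)^{X(G)}$. Define the formal series

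$$U(t,w)=\int_0^t\bigl(1-uA_t(u,w)\bigr)\,du .$$

Differentiating Lemma 1 gives $xY_x\,(1-YA_t(Y,w))=Y$. Hence $C=U(Y,w)$ and $x\,\partial_xe^{C}=Ye^{U(Y,w)}$. By Lagrange inversion,

$$n^2[x^n]e^{C}=[t^{n-1}]\,\bigl(1+t(1-tA_t)\bigr)e^{U}\cdot e^{nA}.$$

Replace $A$ by its truncation $a$ throughout the right side, including in $U$. This changes nothing through order $w^r$. The factor in front of $e^{na}$ becomes an analytic function $b(t,w)$, and $b(\tau,0)=e^{U(\tau,0)}\ne0$ by (4). Lemma 3 applies with the same $f$ as before, and the rest of Section 2.4 is unchanged. ∎

### 3.3. When the variance constant is positive

The variable $X_n$ is deterministic in three obvious cases:

- $H$ is a single vertex;
- $H$ occurs in no graph of $\mathcal G$;
- $H$ is a single edge and $\mathcal G$ is the class of forests.

**Proposition 6.** *In all other cases, $\sigma^2>0$.*

We adapt the resampling argument used for trees in [11, Section 6.1] and [10].

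*Proof.* A *gadget* is a graph of $\mathcal C$ with a pendant path of length $h$ attached, rooted at the free end of that path. There are gadgets $P$ and $Q$, with the same number $p$ of vertices, such that $\Delta=X(P)-X(Q)>0$. Indeed, let $Q$ be a path and choose $P$ as follows.

- If $H$ is not a path, let $P$ contain $H$.
- If $H$ is an edge, let $P$ contain a cycle.
- If $H$ is a path with $h\ge3$, let $P$ consist of $m$ paths of length $h$ with a common end. For large $m$ we have $X(P)\ge\binom m2>mh+1\ge X(Q)$.

Let $n>2p$. A *slot* of $G\in\mathcal C_n$ is a set $V$ of $p$ vertices, joined to the rest of $G$ by exactly one edge, such that $G[V]$, rooted at the end of this edge, is isomorphic to $P$ or $Q$. Distinct slots have distinct bridges, since $n>2p$. Deleting both bridges leaves three components arranged in a row. The two slots have equal size and do not cover $G$, so they are the two outer components. Thus distinct slots are disjoint and nonadjacent.

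To *refill* a slot $V$, replace $G[V]$ by any rooted graph on $V$ isomorphic to $P$ or $Q$, and join its root to the same outside vertex. Let $\ell$ be the number of possible fillings, and let $\alpha\in(0,1)$ be the fraction of type $P$. Refilling stays within $\mathcal C_n$, destroys no slot, and is reversible. It therefore preserves the set of slots. So $\mathcal C_n$ splits into equivalence classes under refilling, and within each class the fillings are independent and uniform.

A copy of $H$ that uses the bridge of a slot meets that slot only in its pendant path. Hence changing a filling from type $Q$ to type $P$ increases $X$ by exactly $\Delta$. On a class with $N$ slots, $X_n$ is thus a constant plus $\Delta\cdot\operatorname{Bin}(N,\alpha)$. The law of total variance gives

$$\operatorname{Var}X_n\ge\alpha(1-\alpha)\Delta^2\,\mathbb EN .$$

By (3) and Lemma 3 at $w=0$, we have $c_n/n!\sim c\,n^{-5/2}e^{nf(0)}$ for some $c>0$. Counting graphs with a distinguished slot,

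$$\mathbb EN=\binom np\,\ell\,(n-p)\,\frac{c_{n-p}}{c_n}\sim\frac{\ell\,e^{-pf(0)}}{p!}\,n .$$

Therefore $\sigma^2>0$. ∎

## References

1. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
2. F. Chyzak, M. Drmota, T. Klausner and G. Kok, The distribution of patterns in random trees, *Combin. Probab. Comput.* 17 (2008), 21–59.
3. M. Drmota, B. Gittenberger and J. F. Morgenbesser, Systems of functional equations and infinite dimensional Gaussian limit distributions in combinatorial enumeration, manuscript, as cited in [4].
4. M. Drmota, L. Ramos and J. Rué, Subgraph statistics in subcritical graph classes, *Random Structures Algorithms* 51 (2017); arXiv:1512.08889. Numbering refers to the arXiv version.
5. M. Drmota and Y. Wang, Local central limit theorems for subgraph counts in subcritical graph families, *AofA 2026*, LIPIcs 381, 6:1–6:13.
6. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
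7. I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, *J. London Math. Soc.* (2) 20 (1979), 567–576.
8. E.-M. Hainzl, Asymptotic normality of pattern counts in random maps II, arXiv:2603.19485 (2026).
9. H.-K. Hwang, On convergence rates in the central limit theorems for combinatorial structures, *European J. Combin.* 19 (1998), 329–343.
10. F. Rakotoniaina and D. Ralaivaosaona, Asymptotic normality for general subtree counts in conditioned Galton–Watson trees, arXiv:2603.08076 (2026).
11. D. Ralaivaosaona, M. Šileikis and S. Wagner, A central limit theorem for almost local additive tree functionals, *Algorithmica* 82 (2020); arXiv:1810.00467.
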